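# Flips are mutations: a short proof for quivers with 2-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu, Mou and Pan defined mutation for quivers with 2-cycles equipped with a homotopy. They proved that flips of tagged triangulations of a surface with coloured punctures induce such mutations. Their proof checks fourteen configurations and uses the Hopf property of orbifold groups. We encode the quiver and its homotopy together in one bivector. Mutation becomes a linear substitution, and a single identity handles every flip of a diagonal, however degenerate the quadrilateral.

## 1. Introduction

We prove the following theorem of Li, Liu, Mou and Pan [LLMP, Theorem 4.23]. All terms are recalled below. Equality means an isomorphism of quivers that fixes the vertices and matches the homotopies.

**Theorem.** *Let $T$ and $T'$ be tagged triangulations of a marked surface with coloured punctures. Suppose they differ in exactly one arc, labelled $k$ in both. Then $(Q(T),H(T))$ is reduced, and*
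$$\mu_k\big(Q(T),H(T)\big)=\big(Q(T'),H(T')\big).$$

**Previous results.** For ordinary punctures and without homotopies, this is due to Fomin, Shapiro and Thurston. They use a case-by-case check on "puzzle pieces" [FST, Proposition 4.8 and §9]. The quivers with 2-cycles appear, without homotopies, as quotients of surface quivers in work of Paquette–Schiffler [PS] and Kaufman [K].

The only proof of the full theorem that I know is the one in [LLMP]. It follows the arrows and the generators of the homotopy through fourteen configurations of puzzle pieces, several with subcases. This gives one inclusion of homotopies. The reverse inclusion uses the Hopf property of orbifold groups, deduced from the geometrization of 2-orbifolds and residual finiteness. Several cases also use the separately proved involutivity of mutation.

**What is new.** The contribution is the proof. One computation (Lemma 4) replaces all fourteen configurations and identifies the quiver and the homotopy at the same time. It needs no Hopf property, no orbifold geometry and no involutivity. Involutivity and the other basic properties of mutation come out as a corollary in §5. We take only definitions from [LLMP]. The tools are covering spaces, van Kampen's theorem and elementary facts about triangulations.

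**Sources of ideas.** Mutation of quivers with group-valued weights was studied by Igusa and Kim [IK]. Viewing an exchange matrix as a 2-form is due to Gekhtman, Shapiro and Vainshtein [GSV]. Formula (3) below imitates Penner's formula for the Weil–Petersson form [P]. Our bracket $[\ell]=\ell+r$ is the additive form of the Fomin–Thurston factorization of the lambda length of a loop [FT]. The cell decomposition in Lemma 3 is essentially that of [LLMP, §4.3], and the device of switching tags comes from [FST].

## 2. Mutation is a substitution

Quivers have no loops. A *walk* may traverse arrows in either direction. It is read from left to right and taken up to cancelling backtracks. A *homotopy* $H$ on $Q$ is a set of closed walks that contains the trivial walks and is closed under products, inverses and conjugation by walks. Its elements are called *null*. The pair $(Q,H)$ is *reduced* if no oriented 2-cycle is null.

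The *mutation* $\mu_k$ of a reduced pair has two steps [LLMP, §3.2].

1. For each path $i\xrightarrow{\alpha}k\xrightarrow{\beta}j$ with $i\ne j$, add an arrow $\overline{\alpha\beta}\colon i\to j$. Replace each arrow $\alpha$ at $k$ by its reverse $\alpha^*$. Call a closed walk null if the substitution $\overline{\alpha\beta}\mapsto\alpha\beta$, $\alpha^*\mapsto\alpha^{-1}$ takes it into $H$.
2. Delete null 2-cycles one at a time until none is left. The null walks of the remaining quiver form the new homotopy.

Let a group $G$ act freely on a set $V$ whose orbits, called *fibres*, are labelled by the vertices of $Q$. A *lift* of $Q$ assigns to each arrow $i\to j$ the $G$-orbit of a pair $(x,y)$, with $x$ over $i$ and $y$ over $j$. This orbit is the graph of an equivariant bijection between the two fibres. Composing these bijections and their inverses defines the *transport* along a walk. The closed walks with trivial transport form the *homotopy of the lift*.

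Let $\Lambda(V)$ be the abelian group generated by symbols $x\wedge y$, for $x,y\in V$, subject to
$$x\wedge y=-\,y\wedge x,\qquad gx\wedge gy=x\wedge y,\qquad x\wedge gx=0\qquad(g\in G).$$
Extend $\wedge$ bilinearly to $\mathbb ZV$. An arrow lifted to $(x,y)$ has *symbol* $x\wedge y$. We say that $\omega\in\Lambda(V)$ **represents** $(Q,H)$ if $\omega$ is the sum of the symbols of all arrows, for some lift with homotopy $H$.

The group $\Lambda(V)$ is free abelian. An orbit of pairs from different fibres and its reverse give a basis element and its negative. Two arrows form a null 2-cycle exactly when their symbols cancel. Hence:

* **(A)** Deleting a null 2-cycle does not change $\omega$.
* **(B)** An element $\omega$ represents only one reduced pair. Its lifted arrows are the terms of the cancellation-free expression of $\omega$.

**Lemma 1.** *Let $z$ lie over $k$, and let the reduced pair $(Q,H)$ be represented by*
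$$\omega=(u-v)\wedge z+\omega_0 .$$
*Here $u,v$ are nonnegative combinations of elements of $V$ with disjoint supports, and $u,v,\omega_0$ do not involve the fibre $Gz$. Replace $Gz$ by any free orbit $Gz'$. Then $\mu_k(Q,H)$ is represented by*
$$(u-v)\wedge(v-z')+\omega_0. \tag{1}$$

*Proof.* By (B), the arrows into $k$ lift to the pairs $(x,z)$ with $x$ a term of $u$. The arrows out of $k$ lift to the pairs $(z,y)$ with $y$ a term of $v$. Lift their reverses to $(z',x)$ and $(y,z')$, and their composites to $(x,y)$.

Identify $gz'$ with $gz$. The substitution in step 1 then preserves transport, so the homotopy of the new lift is the one prescribed in step 1. The composites omitted in that step have $x$ and $y$ in the same fibre, so their symbols are zero. The new sum of symbols is therefore
$$z'\wedge u+v\wedge z'+u\wedge v+\omega_0,$$
which equals (1). By (A), step 2 does not change it. ∎

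## 3. The bivector of a triangulation

### Definitions

We follow [LLMP, §§4.1–4.2]. Let $S$ be a compact connected oriented surface with a finite nonempty set of marked points, at least one on each boundary component. The interior marked points, or *punctures*, are coloured I or II. The following surfaces are excluded:

* an unpunctured monogon, digon or triangle, and a once-punctured monogon;
* a sphere with at most two punctures, or with three punctures not all coloured II;
* a sphere with exactly one II-puncture.

([LLMP] also excludes the sphere with four I-punctures. We do not need to.)

Let $\tau$ be an ideal triangulation. Its *edges* are its arcs and the boundary segments. A self-folded triangle has sides $\ell,r,r$, where $\ell$ is its *loop* and $r$ its *radius*. If the enclosed puncture has colour I, we call $r$ the *twin* of $\ell$. By the exclusions, the other side of such a loop is a triangle that is not self-folded. Let $[x]$ consist of the edge $x$ and its twin, if it has one.

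The quiver $\widetilde Q(\tau)$ has the edges as vertices, and the following arrows.

* A triangle with distinct sides $a,b,c$, in counterclockwise order, contributes a *block*. This has an arrow from each element of $[a]$ to each element of $[b]$, and likewise from $[b]$ to $[c]$ and from $[c]$ to $[a]$. Blocks are the pieces $P_1,P_2,P_3$ of [LLMP].
* A self-folded triangle enclosing a II-puncture $q$ contributes a 2-cycle $C_q\colon\ell\to r\to\ell$. This is the piece $P_4$.

For a puncture $p$ of valency at least two, $C_p$ is the oriented cycle that runs clockwise through the corners at $p$. A passage $\ell,r,\ell$ through a loop and its twin counts as a single visit to $\ell$. The homotopy $\widetilde H(\tau)$ is generated by

* the oriented 3-cycles of the blocks;
* the cycles $C_p$, for I-punctures $p$ of valency at least two;
* the squares $C_q^2$, for all II-punctures $q$.

Finally, $Q(\tau)$ is obtained by deleting the 2-cycle $C_p$ at each I-puncture of valency two. The homotopy $H(\tau)$ consists of the closed walks of $Q(\tau)$ that lie in $\widetilde H(\tau)$.

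### A cover of the surface

Let $S^*$ be $S$ with only the II-punctures removed, and let $\gamma_p$ be a small loop around a puncture $p$. We use the regular cover of $S^*$ with deck group
$$G=\pi_1(S^*)\big/\langle\!\langle \gamma_q^2 : q\text{ has colour II}\rangle\!\rangle .$$
It does not depend on a triangulation.

**Lemma 2.** *In $G$, we have $\gamma_p=1$ if and only if $p$ has colour I.*

*Proof.* If $p$ has colour I, then $\gamma_p$ is contractible. Let $p$ have colour II. If there is a boundary component or another II-puncture, join $p$ to it by a path. Counting crossings with this path gives a homomorphism $G\to\mathbb Z/2$ that is nonzero on $\gamma_p$.

Otherwise $S$ is closed of positive genus, and $\pi_1(S^*)$ is free on generators $a_i,b_i$ with $\gamma_p=\prod a_ib_ia_i^{-1}b_i^{-1}$. Send $a_1,b_1$ to the quaternions $\mathbf i,\mathbf j$ and the other generators to $1$. Then $\gamma_p\mapsto-1$, so the map factors through $G$ and detects $\gamma_p$. ∎

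Open edges and open triangles lift to the cover, and $G$ permutes the lifts of each freely and transitively. Let $V$ be the set of lifted edges. A lift of a self-folded triangle enclosing $p$ has sides $\ell,r,gr$, with $g$ conjugate to $\gamma_p$. By Lemma 2,
$$\text{a lifted triangle has two equal sides}\iff\text{it lies over a self-folded triangle enclosing a I-puncture}. \tag{2}$$
In that case we again call the repeated side the *twin* of the third side. For $x\in V$, let $[x]\in\mathbb ZV$ be the sum of $x$ and its twin, if it has one. Put
$$\langle a,b,c\rangle=[a]\wedge[b]+[b]\wedge[c]+[c]\wedge[a],\qquad \omega(\tau)=\sum\langle a,b,c\rangle. \tag{3}$$
The sum runs over all triangles of $\tau$, and $a,b,c$ are the sides of any one lift, in counterclockwise order.

**Lemma 3.** *The pair $(Q(\tau),H(\tau))$ is reduced and is represented by $\omega(\tau)$.*

*Proof.* **The symbols.** Lift each block using a lift of its triangle. Its symbols add up to $\langle a,b,c\rangle$. For a self-folded triangle enclosing a II-puncture, lift the two arrows to $(\ell,r)$ and $(gr,\ell)$. Their symbols add up to $\langle\ell,r,gr\rangle$, since $r\wedge gr=0$. The remaining triangles contribute no arrows, and $\langle\ell,r,r\rangle=0$. So the symbols of $\widetilde Q(\tau)$ add up to $\omega(\tau)$.

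**The homotopy.** We show that the homotopy of this lift is $\widetilde H(\tau)$. Both contain the 3-cycles of the blocks. Let $r$ be the twin of $\ell$. All arrows at $r$ lie in one block. Modulo its 3-cycles, a path $x\to r\to y$ equals $x\to\ell\to y$, because both are inverse to $y\to x$. Any passage of a walk through $r$ is a product of such paths and their inverses, so it can be rerouted through $\ell$. It therefore suffices to compare the two homotopies on the subquiver $R$ obtained by removing the twins.

Draw $R$ in $S$, with vertices at the midpoints of the edges and arrows cutting across the corners. If every corner carried an arrow, the arrows would cut $S$ into a central disc in each triangle, a disc around each puncture, and a half-disc at each boundary marked point. Arrows are missing only in self-folded triangles. Around a II-puncture $q$ the innermost arrow is missing, which merges two discs into one disc bounded by $C_q$. Around a I-puncture all three are missing, which merges the two discs into the region at the base of the loop.

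Thus the regions of $S\setminus R$ are half-discs along $\partial S$, discs bounded by 3-cycles of blocks, and a disc around $p$ bounded by each $C_p$. By van Kampen's theorem, $G$ is the quotient of $\pi_1(R)$ by these 3-cycles, the $C_p$ of colour I and the $C_q^2$ of colour II. Transport along $R$ is path lifting, so it is trivial exactly on the kernel of $\pi_1(R)\to G$. Hence the two homotopies agree. By (A), $\omega(\tau)$ also represents $(Q(\tau),H(\tau))$.

**Reducedness.** A block contains no 2-cycle, and all arrows at a radius come from a single triangle. So a 2-cycle $x\rightleftarrows y$ of $\widetilde Q(\tau)$ is either the cycle $C_q$ of a self-folded triangle, or comes from two triangles with common sides $x$ and $y$.

In the second case, glue the two triangles along $x$. Since the arrows are opposite, the two copies of $y$ are consecutive sides of the resulting quadrilateral. Since $S$ is oriented, they are folded together at their common corner. That corner is a puncture $p$ of valency two, and the 2-cycle is $C_p$.

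So every 2-cycle is some $C_p$. Those of colour I have been deleted, and by Lemma 2 the others are not null. ∎

## 4. Flips

**Lemma 4.** *Let $\tau'$ be obtained from $\tau$ by replacing the diagonal $k$ of a quadrilateral with the other diagonal. The sides and corners of the quadrilateral may be identified in any way. Then $\mu_k(Q(\tau),H(\tau))=(Q(\tau'),H(\tau'))$.*

*Proof.* Lift the quadrilateral. Name its sides $a,b,c,d$ in counterclockwise order, and its old and new diagonals $e$ and $f$, so that
$$\omega(\tau)=\langle a,b,e\rangle+\langle c,d,e\rangle+\rho,\qquad \omega(\tau')=\langle b,c,f\rangle+\langle d,a,f\rangle+\rho .$$
Here $\rho$ comes from the other triangles. A loop determines its radius, so a common edge has the same bracket in $\tau$ and $\tau'$. Neither these brackets nor $\rho$ involve the fibre over $k$. With $U=[b]+[d]$ and $W=[a]+[c]$, we have
$$\begin{aligned}\omega(\tau)&=\phantom{-}(U-W)\wedge[e]+[a]\wedge[b]+[c]\wedge[d]+\rho,\\ \omega(\tau')&=-(U-W)\wedge[f]+[b]\wedge[c]+[d]\wedge[a]+\rho.\end{aligned}$$

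To apply Lemma 1, we remove the common part of $U$ and $W$. Let $t$ be the sum of the lifted edges that occur both among $a,c$ and among $b,d$. Each occurs once in each pair, since an edge has only two sides. These edges are exactly the repeated sides of the four triangles above. By (2), they are the twins of $e$ and $f$. Hence
$$t=([e]-e)+([f]-f). \tag{4}$$

None of $a,b,c,d$ is the twin of another. Indeed, a twin shares a triangle only with its loop, while each of $a,b,c,d$ shares a triangle with $e$. So distinct sides have disjoint brackets. Also, the terms of $t$ are radii and have no twins themselves. It follows that $u=U-t$ and $v=W-t$ are nonnegative with disjoint supports.

By Lemma 1, the mutation is represented by $\omega(\tau)$ with $e$ replaced by $v-f$. By (4), this replaces $[e]$ with
$$([e]-e)+W-t-f=W-[f].$$
The result is
$$-(U-W)\wedge[f]+U\wedge W+[a]\wedge[b]+[c]\wedge[d]+\rho .$$
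Since $U\wedge W=[b]\wedge[a]+[b]\wedge[c]+[d]\wedge[a]+[d]\wedge[c]$, this equals $\omega(\tau')$. Lemma 3 and (B) finish the proof. ∎

**Lemma 5.** *If $k$ is the radius of a self-folded triangle enclosing a II-puncture, then $\mu_k$ fixes $(Q(\tau),H(\tau))$.*

*Proof.* Let a lift of the triangle have sides $\ell,r,gr$, where $g^2=1\neq g$. Then
$$\omega(\tau)=\ell\wedge r+gr\wedge\ell+\rho=(\ell-g\ell)\wedge r+\rho,$$
and $\rho$ does not involve $Gr$. Apply Lemma 1 with $u=\ell$, $v=g\ell$, $z=r$ and $z'=gr$. The mutation is represented by
$$(\ell-g\ell)\wedge(g\ell-gr)+\rho=(g\ell-\ell)\wedge gr+\rho=\omega(\tau).$$
Lemma 3 and (B) finish the proof. ∎

### Tags

We recall the definitions from [LLMP, §4.4], which extend those of [FST, §§7 and 9.1]. A *tagged arc* is an arc that does not cut out a monogon whose only puncture has colour I, with each end tagged plain or notched. Ends on the boundary are plain, and two ends at the same point have the same tag.

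Two tagged arcs are *compatible* if they do not cross and their tags agree at common endpoints. There is one exception: two tagged versions of the same arc may differ at exactly one end, if that end is at a I-puncture. A *tagged triangulation* $T$ is a maximal compatible set.

The ideal triangulation $T^\circ$ is formed as follows. First switch all tags at each puncture where $T$ has no plain end. Then replace each arc that is still notched at a puncture $p$ by the loop that encloses it and $p$. Labels are inherited. By definition, $(Q(T),H(T))=(Q(T^\circ),H(T^\circ))$.

*Proof of the Theorem.* Reducedness is part of Lemma 3.

Switching all tags at a puncture leaves the labelled triangulation $T^\circ$ unchanged, unless both tags occur there. In that case a loop and its twin exchange labels. Their lifts enter the nonzero terms of (3) only through the sums $[\ell]$, so exchanging them fixes $\omega(T^\circ)$. By (B), switching never changes $(Q(T),H(T))$. We may therefore switch tags in $T$ and $T'$ simultaneously.

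Suppose that every puncture is an endpoint of an arc of $T\cap T'$. Switch tags so that $T\cap T'$ has a plain end at every puncture. Then $T^\circ$ and $T'^\circ$ are formed with no further switching, arc by arc, by the same injective rule. So they differ exactly in the arc $k$, which makes them an ordinary flip of each other. Lemma 4 applies.

Otherwise, some puncture $q$ meets no arc of $T\cap T'$. Then $k$ is the only arc of $T^\circ$ at $q$, so it is the radius of a self-folded triangle enclosing $q$. The loop of this triangle cannot come from an arc notched at $q$, since that arc would lie in $T\cap T'$. So the loop is itself a tagged arc of $T\cap T'$, and $q$ has colour II.

The new arc of $T'$ must end at $q$ and be compatible with this loop. Hence it is the same radius, with only the tag at $q$ switched. Thus $T'^\circ=T^\circ$, and Lemma 5 applies. ∎

## 5. Arbitrary quivers

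Lemma 1 also gives the basic general results of [LLMP, §§3.2–3.4].

**Corollary.** *Let $(Q,H)$ be any reduced pair. Then $\mu_k(Q,H)$ does not depend on the choices in step 2, and $\mu_k^2(Q,H)=(Q,H)$. Mutation preserves the groupoid of walks modulo the homotopy. If every closed walk is null, then $\mu_k$ is the Fomin–Zelevinsky mutation.*

*Proof.* We may assume that $Q$ is connected. If $Q$ is infinite and locally finite, allow infinite sums of symbols. Let $V$ be the set of walks starting at $k$, modulo $H$, and let $G$ be the group of the closed ones. Lift each arrow $\alpha$ to the pairs $(w,w\alpha)$. This lift has homotopy $H$, so Lemma 1 and (B) determine $\mu_k(Q,H)$ independently of choices.

With $z'=z$, formula (1) reads
$$(u-v)\wedge z+\omega_0\ \longmapsto\ (v-u)\wedge z+(\omega_0+u\wedge v).$$
This is an involution, because $u\wedge v+v\wedge u=0$.

The groupoid of walks modulo $H$ is the groupoid of transports. Every new arrow has the transport of an old walk, and the converse holds by involutivity. So this groupoid is preserved. Finally, if every closed walk is null, then $G=1$ and the displayed rule is the Fomin–Zelevinsky rule. ∎

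## References

* [FST] S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces. Part I: Cluster complexes*, Acta Math. 201 (2008), 83–146.
* [FT] S. Fomin, D. Thurston, *Cluster algebras and triangulated surfaces. Part II: Lambda lengths*, Mem. Amer. Math. Soc. 255 (2018); arXiv:1210.5569.
* [GSV] M. Gekhtman, M. Shapiro, A. Vainshtein, *Cluster algebras and Weil–Petersson forms*, Duke Math. J. 127 (2005), 291–311.
* [IK] K. Igusa, M. Kim, *Weighted quivers*, arXiv:1803.03582.
* [K] D. Kaufman, *Special folding of quivers and cluster algebras*, arXiv:2304.07510.
* [LLMP] F. Li, S. Liu, L. Mou, J. Pan, *Mutations of quivers with 2-cycles*, arXiv:2508.15022.
* [P] R. C. Penner, *Weil–Petersson volumes*, J. Differential Geom. 35 (1992), 559–608.
* [PS] C. Paquette, R. Schiffler, *Group actions on cluster algebras and cluster categories*, Adv. Math. 345 (2019); arXiv:1703.06174.
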